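\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cZ{{\mathcal Z}}

\title[Distance to the cone of measured laminations]{Teichm\"uller spaces are at bounded distance from the cone of measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0$ be a complete borderless hyperbolic surface, of finite or infinite area. We construct a homeomorphism from the space $ML_{bdd}(X_0)$ of bounded measured laminations onto the Teichm\"uller space $T(X_0)$ such that every lamination is within a universal distance of the Liouville current of its image. The distance is measured against Lipschitz test functions, and no smaller H\"older exponent suffices. It follows that Thurston's bordification $T(X_0)\cup PML_{bdd}(X_0)$ is a closed ball in a Banach space. We also show that earthquake paths converge to Thurston's boundary at the rate $(\log t)/t$, which is optimal.
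\end{abstract}

\maketitle

\section{Introduction}

Let $X_0=\H/\Gamma$ be a complete hyperbolic surface without border. A point $h$ of the Teichm\"uller space $T(X_0)$ determines a measure $\cL(h)$ on the space $G(\H)$ of geodesics, its {\it Liouville current}. For closed surfaces, Bonahon \cite{Bo} showed that the cone of measured laminations is the asymptotic cone of $\cL(T(X_0))$, and so recovered Thurston's compactification of $T(X_0)$ to a closed ball (cf. \cite{FLP}).

\v Sari\'c extended the description of the boundary to all $X_0$, first for a H\"older topology on currents \cite{Sa1} and then for the uniform weak* topology \cite{Sa3}. The definitive account is due to Bonahon and \v Sari\'c \cite{BS}. In these papers $\cL$ is shown to be an embedding with closed image, whose asymptotic cone is the space $ML_{bdd}(X_0)$ of bounded measured laminations. The main step is that the left earthquakes $E^{t\mu}$ satisfy $\frac1t\cL(E^{t\mu})\to\mu$ as $t\to\infty$. In \cite{Sa3} this is obtained by a compactness argument, and neither \cite{Sa3} nor \cite{BS} gives a rate. The more recent work \cite{DSW} computes the derivatives of $\cL$ along earthquake paths at finite times. We determine how far $\cL(T(X_0))$ is from its asymptotic cone, and we find the topological type of the bordification.

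\vskip .2 cm

For $0<\nu\le1$, let $\|\alpha\|_\nu$ be the supremum of $|\int\xi\circ\gamma\,d\alpha|$, where $\gamma\in PSL_2(\R)$ and $\xi$ is supported in a fixed box of geodesics and has $\nu$-H\"older constant at most one. Up to equivalence, these are the norms of \cite{Sa1}, \cite{MS}. We write $\|\cdot\|=\|\cdot\|_1$. On bounded geodesic currents this one norm induces the uniform weak* topology, and on measured laminations it is comparable to Thurston's norm (cf. \S2).

Denote by $E^{-\lambda}$ the right earthquake with measure $\lambda$. By the earthquake theorem, each $\lambda\in ML_{bdd}(X_0)$ determines a unique $\mu\in ML_{bdd}(X_0)$ with $E^{2\mu}=E^{-2\lambda}$ in $T(X_0)$. We define
$$\Psi(\lambda)=E^{\mu}.$$
Thus $\Psi(\lambda)$ is the midpoint of the left earthquake path which ends at the right earthquake along $2\lambda$.

\vskip .2 cm

\noindent{\bf Theorem 1.} {\it There is a universal constant $C$ such that, for every complete borderless hyperbolic surface $X_0$, the map $\Psi:ML_{bdd}(X_0)\to T(X_0)$ is a homeomorphism and
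$$\|\cL(\Psi(\lambda))-\lambda\|\le C\qquad\text{for all }\lambda\in ML_{bdd}(X_0).$$
In particular, the Hausdorff distance between $\cL(T(X_0))$ and $ML_{bdd}(X_0)$ is at most $C$.}

\vskip .2 cm

Dividing the inequality by $\|\lambda\|$ identifies the boundary with $PML_{bdd}(X_0)$, as in \cite{Sa3}, \cite{BS}. For closed surfaces there are classical additive estimates of this kind for lengths of closed curves (cf. \cite{Ke}, \cite[Expos\'e 8]{FLP}). The constant in Theorem 1 does not depend on the topology or the geometry of $X_0$.

The next theorem shows that Theorem 1 is optimal, and that it fails if $\Psi$ is replaced by the earthquake map.

\vskip .2 cm

\noindent{\bf Theorem 2.} {\it There are universal constants $C,c,t_0>0$ with the following properties. Let $0<\nu\le1$.

{\rm (i)} For every $X_0$ and every $\mu\in ML_{bdd}(X_0)$, with $M=2+\|\mu\|$,
$$\|\cL(E^\mu)-\mu\|_\nu\le CM^{1-\nu}(\log M)^\nu,\qquad \|\cL(\Psi(\mu))-\mu\|_\nu\le CM^{1-\nu}.$$

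{\rm (ii)} There is $\mu_0\in ML_{bdd}(\H)$, of Thurston's norm one, such that for all $t\ge t_0$
$$\|\cL(E^{t\mu_0})-t\mu_0\|_\nu\ge c\,t^{1-\nu}(\log t)^\nu,\qquad \inf_{\lambda\in ML_{bdd}(\H)}\|\cL(E^{t\mu_0})-\lambda\|_\nu\ge c\,t^{1-\nu}.$$}

In particular $\|\frac1t\cL(E^{t\mu})-\mu\|=O(\frac{\log t}{t})$ uniformly for $\|\mu\|\le 1$, and the logarithm is needed. By (ii), the distance to the cone need not tend to zero at infinity, and the Hausdorff distance for $T(\H)$ is infinite for every $\nu<1$.

Let $\cZ(X_0)$ be the Banach space of $\Gamma$-invariant Zygmund vector fields on the circle modulo M\"obius vector fields. It is the tangent space to $T(X_0)$ at the base point.

\vskip .2 cm

\noindent{\bf Theorem 3.} {\it For every $X_0$, Thurston's bordification $T(X_0)\cup PML_{bdd}(X_0)$ is homeomorphic to the closed unit ball of $\cZ(X_0)$. The homeomorphism takes $T(X_0)$ to the open ball and $PML_{bdd}(X_0)$ to the unit sphere.}

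\vskip .2 cm

Theorem 3 is a short consequence of Theorem 1 and the theorems of Miyachi and \v Sari\'c \cite{MS}. The main work is Lemma \ref{lem:fund}. It says that the Liouville current of an earthquake is obtained, up to a bounded error, by shifting the distribution functions of the earthquake measure by their information functions in the sense of entropy theory. The shift changes sign for right earthquakes and is almost unchanged when the measure is doubled. For this reason the shifts cancel in $\Psi$.

\vskip .2 cm

\noindent{\bf Remark.} The configuration defining $\Psi$ is known from the work of Mess \cite{Me} (cf. also \cite{BDMS}). The laminations $\mu$ and $\lambda$ correspond to the bending laminations of the two boundary components of the convex hull of the graph of $E^{-2\lambda}$ in anti-de Sitter space, and $E^\mu$ represents the metric on the first component. So Theorem 1 compares the metric on one component with the bending of the other. The proofs do not use this interpretation.

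\vskip .2 cm

Throughout the paper, $C$ and $c$ are positive universal constants which may change from line to line, and $|S|$ is the Lebesgue measure of $S\subset\R$.

\section{Teichm\"uller spaces and geodesic currents}

We use the upper half-plane model, with $\partial\H=\R\cup\{\infty\}$ oriented by the increasing direction of $\R$. The space $T(\H)$ consists of the quasisymmetric maps of $\partial\H$ modulo post-composition by $PSL_2(\R)$, and $T(X_0)$ is the subspace fixed under pre-composition by $\Gamma$.

Let $G(\H)$ be the space of unoriented geodesics, with the Liouville measure $L=dx\,dy/(x-y)^2$. A geodesic which crosses the imaginary axis has endpoints $x=e^u$ and $y=-e^v$. We identify it with the point $(u,v)\in\R^2$, and give $\R^2$ the distance $d=|u-u'|+|v-v'|$. In these coordinates
\begin{equation}\label{eq:rho}
L=\rho(u-v)\,du\,dv,\qquad \rho(w)=\frac1{4\cosh^2(w/2)},\qquad\int_\R\rho=1.
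\end{equation}
Two such geodesics cross if and only if $(u-u')(v-v')<0$. Put $K_r=[-r,r]^2$.

A {\it $\nu$-test function} is a function $\xi$ on $G(\H)$ which vanishes outside $K_1$ and satisfies $|\xi(p)-\xi(p')|\le d(p,p')^\nu$ on $\R^2$. Note that $|\xi|\le1$. For a real Radon measure $\alpha$ we set
$$\|\alpha\|_\nu=\sup\Big\{\Big|\int\xi\circ\gamma\,d\alpha\Big|:\ \xi\text{ is a $\nu$-test function},\ \gamma\in PSL_2(\R)\Big\}.$$
By a partition of unity, a different choice of box gives an equivalent norm.

Let $\cM(X_0)$ be the space of positive $\Gamma$-invariant Radon measures with $\|\alpha\|<\infty$. A sequence $\alpha_n$ converges to $\alpha$ in the {\it uniform weak* topology} if $\sup_\gamma|\int\xi\circ\gamma\,d(\alpha_n-\alpha)|\to0$ for each continuous $\xi$ with compact support. This topology is metrizable (cf. \cite{BS}).

\begin{lemma}\label{lem:norm}
Let $\alpha,\beta\in\cM(X_0)$. If $K\subset G(\H)$ is compact, then $\alpha(\gamma K)\le C_K\|\alpha\|$ for all $\gamma\in PSL_2(\R)$. For all $\delta>0$,
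\begin{equation}\label{eq:interp}
\|\alpha-\beta\|_\nu\le 2\delta^{\nu-1}\|\alpha-\beta\|+C\delta^\nu(\|\alpha\|+\|\beta\|).
\end{equation}
Each norm $\|\cdot\|_\nu$ induces the uniform weak* topology on $\cM(X_0)$.
\end{lemma}

\begin{proof}
The $1$-test function $d(\cdot,\R^2\setminus K_1)$ gives $\alpha(\gamma K_{1/2})\le2\|\alpha\|$. Finitely many M\"obius images of $K_{1/2}$ cover $K$, which proves the first claim.

For a $\nu$-test function $\xi\ge0$, let $\xi_\delta(p)=\inf_{p'}\big(\xi(p')+\delta^{\nu-1}d(p,p')\big)$. Then $0\le\xi_\delta\le\xi\le\xi_\delta+\delta^\nu$, and $\delta^{1-\nu}\xi_\delta$ is a $1$-test function. Applying this to the positive and negative parts of a test function gives (\ref{eq:interp}).

Along a sequence which converges in either topology, the masses $\alpha_n(\gamma K)$ are bounded uniformly in $n$ and $\gamma$. A continuous function with compact support is a uniform limit of Lipschitz functions supported in a fixed compact set, and each of these is a finite linear combination of translates of test functions. So norm convergence implies uniform weak* convergence. The converse holds because the $\nu$-test functions form a compact set for the supremum norm.
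\end{proof}

Thus $\cM(X_0)$ is the space of bounded geodesic currents of \cite{Sa3}, \cite{BS}. The {\it Liouville map} is $\cL(h)=h^*L$. We quote the following.

\begin{theorem}[\cite{Sa3}, \cite{BS}]\label{thm:embed}
The map $\cL$ is a homeomorphism of $T(X_0)$ onto a closed subset of $\cM(X_0)$. Distinct points of $T(X_0)$ have non-proportional Liouville currents.
\end{theorem}

\section{Measured laminations and earthquakes}

The space $ML_{bdd}(X_0)$ is the closed subset of $\cM(X_0)$ formed by the currents whose supports contain no two crossing geodesics. We write $E^\mu$ and $E^{-\mu}$ for the boundary values of the left and the right earthquake with measure $\mu$, and $\dot E^\mu=\frac{d}{dt}E^{t\mu}|_{t=0}$.

\begin{theorem}[\cite{MS}]\label{thm:MS}
The maps $\mu\mapsto E^\mu$ and $\mu\mapsto\dot E^\mu$ are homeomorphisms of $ML_{bdd}(X_0)$ onto $T(X_0)$ and onto $\cZ(X_0)$, respectively.
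\end{theorem}

Bijectivity goes back to \cite{Th}, \cite{GHL}, \cite{Sa2} and \cite{Ga}. The theorem is proved in \cite{MS} for $X_0=\H$. Both maps commute with pull-backs by $PSL_2(\R)$, so they restrict to the fixed sets of $\Gamma$. Conjugation by a reflection gives the same statement for $\mu\mapsto E^{-\mu}$. It follows that {\it $\Psi$ is a homeomorphism which commutes with pull-backs by $PSL_2(\R)$}.

We recall two standard properties of a left earthquake with measure $\mu$ and boundary values $h$ (cf. \cite{Th}, \cite{EM}, \cite{GHL}). Its {\it value} on a stratum is the isometry by which it acts there. On a leaf of positive mass we also allow the two one-sided values and all the values in between.

\begin{enumerate}
\item[(E1)] If $A$ is a value on a stratum, then $A^{-1}h$ fixes the ideal points of the stratum. Every point which is not fixed moves in the positive direction along its complementary arc of the fixed set.
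\item[(E2)] The comparison isometry between two strata is the ordered product integral, with respect to $\mu$, of the translations along the leaves which separate them.
\end{enumerate}

For $r>0$, let $W_0=[-e^{-r},e^{-r}]$ and $W_\infty=\{z\in\R:|z|\ge e^r\}\cup\{\infty\}$. The leaves which cross the imaginary axis are linearly ordered, with $u$ and $v$ both non-decreasing.

\begin{lemma}\label{lem:cut}
There are values $A_0$ and $A_\infty$ of the earthquake such that $A_0^{-1}h$ has a fixed point in $W_0$ and $A_\infty^{-1}h$ has a fixed point in $W_\infty$. If $\mu(K_r)>0$, they are the values just before and just after the leaves in $K_r$. If $\mu(K_r)=0$, they are equal.
\end{lemma}

\begin{proof}
Call a leaf $(u,v)$ {\it early} if $\min(u,v)<-r$, and {\it late} if $\max(u,v)>r$. A leaf which is both early and late crosses every geodesic of $K_r$. In this case $\mu(K_r)=0$, and we take a value on that leaf for both $A_0$ and $A_\infty$.

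Otherwise the early leaves come first, then the leaves in $K_r$, and then the late leaves. Let $A_\infty$ be the value just before the late leaves. If late leaves exist, their infimum is a leaf with an endpoint in $W_\infty$, and $A_\infty$ is a one-sided value on it. If there are none, the imaginary axis ends in a stratum which has $\infty$ as an ideal point, and $A_\infty$ is the value there. In both cases (E1) gives the fixed point. Define $A_0$ symmetrically, as the value just after the early leaves. By (E2), $A_0^{-1}A_\infty$ is the product integral over the leaves in $K_r$.
\end{proof}

\section{Chains of geodesics}

A {\it chain} is a map $g(\tau)=(u(\tau),v(\tau))$ from an interval to $\R^2$ with non-decreasing coordinates. Put $S_r(g)=\{\tau:g(\tau)\in K_r\}$ and $J=[-4,4]$. The {\it distribution functions} of $g$ on a subinterval $[a,b]$ of its domain are defined for $s\in J$ by
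$$F^+(s)=a+|\{\tau\in[a,b]:u(\tau)\le s\}|,\qquad F^-(s)=a+|\{\tau\in[a,b]:v(\tau)\le s\}|.$$

A measured lamination $\mu$ has a chain $g_\mu$, which runs through the leaves in $K_4$ and pushes Lebesgue measure forward to $\mu|_{K_4}$. Its domain is a compact interval of length $\mu(K_4)$, determined up to translation. We take the domain to be empty if $\mu(K_4)=0$. For a test function $\xi$ we have $\int\xi\,d\mu=\int\xi(g_\mu(\tau))\,d\tau$.

An orientation preserving homeomorphism $h$ of $\partial\H$ which fixes $0$ and $\infty$ also has a chain. Let
$$f^+(s)=\log h(e^s),\qquad f^-(s)=\log|h(-e^s)|,\qquad g_h=\big((f^+)^{-1},(f^-)^{-1}\big).$$
The distribution functions of $g_h$ on $[a,b]$ are $\max(a,\min(f^\pm,b))$, and
\begin{equation}\label{eq:Sr}
S_r(g_h)=\{\tau:\ \max_\pm f^\pm(-r)\le\tau\le\min_\pm f^\pm(r)\}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\xi$ be a $1$-test function.

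{\rm (a)} For $h$ as above, $\big|\int\xi\,d\cL(h)-\int_\R\xi(g_h(\tau))\,d\tau\big|\le C$.

{\rm (b)} If chains $g_1,g_2$ have distribution functions $F_1^\pm,F_2^\pm$ on $[a,b]$, then
$$\int_a^b|\xi(g_1(\tau))-\xi(g_2(\tau))|\,d\tau\le\sum_\pm\int_J|F_1^\pm-F_2^\pm|.$$
\end{lemma}

\begin{proof}
Write $\hat u=\max(-1,\min(u,1))$, so that $\xi(u,v)=\xi(\hat u,\hat v)$. Let $g_h=(u,v)$. By (\ref{eq:rho}),
$$\int\xi\,d\cL(h)=\int_\R\rho(w)\int_\R\xi(u(\tau),v(\tau+w))\,d\tau\,dw .$$
The function $\hat v$ is monotone with total variation $2$, so $\int|\hat v(\tau+w)-\hat v(\tau)|\,d\tau=2|w|$. Hence (a) holds with $C=2\int|w|\rho(w)\,dw$.

Computing the area between two monotone graphs in two ways, we get $\int_a^b|\hat u_1-\hat u_2|=\int_{-1}^1|F_1^+-F_2^+|$. The same holds for $v$ and $F^-$, which proves (b).
\end{proof}

\section{The fundamental lemma}

Let $h=E^\mu$, normalized to fix $0$ and $\infty$, and assume for now that $\mu(K_4)>0$. Let $x=x(\tau)\in[e^{-4},e^4]$ and $y=y(\tau)\in[-e^4,-e^{-4}]$ be the endpoints of $g_\mu(\tau)$. Let $A_\tau$ be the value of the earthquake at time $\tau$ along the chain. A leaf which separates two leaves in $K_4$ lies in $K_4$. So (E2) says that $A_\tau$ is absolutely continuous and, for almost every $\tau$,
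\begin{equation}\label{eq:ode}
\partial_\tau A_\tau(z)=\partial_zA_\tau(z)\,\frac{(z-x)(z-y)}{x-y}.
\end{equation}

By (E1), $A_\tau^{-1}h$ fixes $x$ and $y$, takes $0$ into $[0,x)$, and takes $\infty$ into the arc from $\infty$ to $y$. Therefore
$$A_\tau(z)=e^{\kappa}\,\frac{z-P}{1+qz},\qquad 0\le P<x,\qquad 0\le q<1/|y|,$$
where $\kappa,P,q$ are functions of $\tau$. Since $A_\tau$ is finite and increasing on the arc from $-1/q$ through $y$, $x$ and $\infty$ back to $-1/q$, property (E1) also gives
\begin{equation}\label{eq:support}
A_\tau(z)\le h(z)\quad\text{for all real $z$ with }1+qz>0\text{ and }z\le 0,\text{ and for all }z>0.
\end{equation}
Evaluating (\ref{eq:ode}) at the zero of $A_\tau$, at its pole and at $z=x$, we obtain
\begin{equation}\label{eq:system}
P'=\frac{P-y}{x-y}(x-P),\qquad q'=-\frac{(1+qx)(1+qy)}{x-y},\qquad \kappa'=1-\frac{P'}{P-y}+\frac{xq'}{1+qx}.
\end{equation}
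Thus $P$ and $q$ are monotone with values in $[0,e^4]$, and so $\int|\kappa'-1|\,d\tau\le2e^8$.

We say that $h$ and $g_\mu$ are {\it adapted} if $|\kappa(\tau)-\tau|\le2e^8$ for all $\tau$. This can be arranged either by translating the parameter of $g_\mu$ or by multiplying $h$ by a positive constant. If $\mu(K_4)=0$, the condition is empty. For an adapted pair, (\ref{eq:support}) and $h(x)=A_\tau(x)$ give
\begin{align}
h(z)&\ge c\,e^\tau(z-x(\tau))\qquad\text{for }0<z\le e^4,\label{eq:lower}\\
h(x(\tau))&\le Ce^\tau(x(\tau)-P(\tau))\le Ce^\tau.\label{eq:upper}
\end{align}

We use two symmetries. Conjugation by the {\it inversion} $z\mapsto-1/z$ preserves left earthquakes and the boxes $K_r$. It replaces $(u,v)$ by $(-v,-u)$, $f^\pm(s)$ by $-f^\mp(-s)$, and $(\tau,\kappa)$ by $(-\tau,-\kappa)$. In particular it preserves adapted pairs. Conjugation by the {\it reflection} $z\mapsto-z$ exchanges left and right earthquakes, $u$ and $v$, and $f^+$ and $f^-$. We call $E^{-\mu}$ and $g_\mu$ adapted if their reflections are.

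For $S,S'\subset\R$, write $S\preceq S'$ if $|S\setminus S'|\le C$. The next lemma shows that the two chains of an earthquake visit the boxes $K_r$ at almost the same times.

\begin{lemma}\label{lem:times}
Let $h=E^{\mu}$ or $h=E^{-\mu}$ be adapted to $g_\mu$. For $r=2,3,4$,
$$S_{r-1}(g_\mu)\preceq S_r(g_h)\qquad\text{and}\qquad S_{r-1}(g_h)\preceq S_r(g_\mu).$$
\end{lemma}

\begin{proof}
By the reflection we may assume that $h=E^\mu$. If $\tau\in S_{r-1}(g_\mu)$, then (\ref{eq:lower}) and (\ref{eq:upper}) give $f^+(-r)-C\le\tau\le f^+(r)+C$. By the inversion the same holds for $f^-$. The first relation now follows from (\ref{eq:Sr}). For the second relation we apply Lemma \ref{lem:cut} to $K_r$.

\vskip .1 cm
\noindent{\bf Case 1.} Suppose that $\mu(K_r)=0$. Then $A_0^{-1}h$ has fixed points in both $W_0$ and $W_\infty$. By (E1) it maps $[e^{1-r},e^{r-1}]$ into the arc from $e^{1-r}$ through $\infty$ to $-e^r$. It also maps $[-e^{r-1},-e^{1-r}]$ into $[-e^{r-1},e^{-r}]$. These two closed arcs are disjoint and do not depend on $h$, so $\cL(h)(K_{r-1})\le C$. If $[\tau_1,\tau_2]\subset S_{r-1}(g_h)$, then
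$$\cL(h)(K_{r-1})\ge L([\tau_1,\tau_2]^2)=2\log\cosh\frac{\tau_2-\tau_1}2\ge\tau_2-\tau_1-\log4 .$$
Hence $|S_{r-1}(g_h)|\le C$.

\vskip .1 cm
\noindent{\bf Case 2.} Suppose that $\mu(K_r)>0$, and let $[a,b]$ be the closure of $S_r(g_\mu)$. Then $A_b^{-1}h$ has a fixed point $z^*\in W_\infty$. Take $\kappa,P,q$ at time $b$.

If $q\le e^{-r}$, then (\ref{eq:support}) gives $|h(-e^{r-1})|\le|A_b(-e^{r-1})|\le Ce^b$.

If $q>e^{-r}$, then $A_b^{-1}h$ moves $\infty$ past $-e^r$, so it has no fixed point on the closed arc from $\infty$ to $-e^r$. Thus $e^r\le z^*<\infty$, and
$$h(e^{r-1})\le h(z^*)=A_b(z^*)\le e^\kappa/q\le Ce^b .$$

In both situations $\min_\pm f^\pm(r-1)\le b+C$. By the inversion, $\max_\pm f^\pm(1-r)\ge a-C$. So $S_{r-1}(g_h)\subset[a-C,b+C]$ by (\ref{eq:Sr}).
\end{proof}

For a bounded measurable function $F$ on $J$, its {\it information function} is defined almost everywhere by
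$$i_F(s)=-\log\big|\{s'\in J:\lfloor F(s')\rfloor=\lfloor F(s)\rfloor\}\big| .$$
We write $F\sim G$ if $\int_J|F-G|\le C$. Lemma \ref{lem:entropy} in the Appendix shows that
\begin{equation}\label{eq:stable}
G\sim tF+\theta\, i_F\ \ \text{with}\ \ 1\le|t|\le2,\ |\theta|\le1\qquad\Longrightarrow\qquad i_G\sim i_F .
\end{equation}

\begin{lemma}\label{lem:fund}
Let $h=E^{\mu}$ or $h=E^{-\mu}$ be adapted to $g_\mu$, and let $[a,b]$ be any subinterval of the domain of $g_\mu$. Let $F^\pm$ and $\Phi^\pm$ be the distribution functions of $g_\mu$ and $g_h$ on $[a,b]$. Then
$$\Phi^\pm\sim F^\pm\mp i_{F^\pm}\quad\text{if }h=E^\mu,\qquad\qquad \Phi^\pm\sim F^\pm\pm i_{F^\pm}\quad\text{if }h=E^{-\mu}.$$
\end{lemma}

\begin{proof}
The inversion replaces $F^+(s)$ and $\Phi^+(s)$ by $-F^-(-s)$ and $-\Phi^-(-s)$ almost everywhere, and $i_{-F^-}\sim i_{F^-}$ by (\ref{eq:stable}). The reflection exchanges the upper indices. It is therefore enough to treat $h=E^\mu$ and the index $+$, which we omit.

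For $k\in\Z$, let $I_k=\{s\in J:k\le F(s)<k+1\}$ and $\ell_k=|I_k|$. Each $I_k$ is an interval, and $i_F=-\log\ell_k$ on it. Fix $k$ with $\ell_k>0$, so that $a-1<k\le b$, and let $s\in I_k$.

\vskip .1 cm
\noindent{\bf An upper bound.} By (\ref{eq:system}), $P'\ge c_0(x-P)$ with $c_0=\frac12e^{-8}$. Fix $\tau\in[a,b]$. On $[a,\tau]$ the function $Y(\sigma)=x(\tau)-P(\sigma)$ satisfies
$$Y'(\sigma)\le-c_0Y(\sigma)+c_0\big(x(\tau)-x(\sigma)\big),\qquad Y(a)\le e^4 .$$
The values of $F$ on the interval $(u(\sigma),u(\tau))$ lie in $[\sigma,\tau]$, and so
$$x(\tau)-x(\sigma)\le e^4\sum_{\sigma-1<j\le\tau}\ell_j .$$
Integrating the differential inequality gives
\begin{equation}\label{eq:gronwall}
x(\tau)-P(\tau)\le C\Big(e^{-c_0(\tau-a)}+\sum_{j\le\tau}e^{-c_0(\tau-j)}\ell_j\Big).
\end{equation}
Define
$$w_k=e^{-c_0|k-a|}+e^{-c_0|k-b|}+\sum_{j\in\Z}e^{-c_0|k-j|}\ell_j .$$
Since $\sum_j\ell_j=8$, we have $\sum_{k\in\Z}w_k\le C$.

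If $k+1\le b$, take $\tau=k+1$. Then $F(s)<\tau$ implies $s<u(\tau)$. By (\ref{eq:upper}) and (\ref{eq:gronwall}), $f(s)\le k+\log w_k+C$. If $k+1>b$, the second term of $w_k$ gives $b\le k+\log w_k+C$. In either case the first term of $w_k$ gives $a\le k+\log w_k+C$. Since $\Phi=\max(a,\min(f,b))$, we obtain
$$\Phi(s)\le k+\log w_k+C .$$

\vskip .1 cm
\noindent{\bf A lower bound.} Let $s_k=\inf I_k$, and assume that $s>s_k$. If $k-1\ge a$, take $\tau=k-1$. Since $F>\tau$ on $I_k$, we have $u(\tau)\le s_k$. Then (\ref{eq:lower}) gives $f(s)\ge k+\log(s-s_k)-C$. The same lower bound holds for $b$, because $b\ge k$ and $s-s_k\le8$. If $k-1<a$, then $\Phi(s)\ge a>k-1$. In either case
$$\Phi(s)\ge k+\log(s-s_k)-C .$$

\vskip .1 cm
The two bounds and the inequality $\log t\le t$ show that, on $I_k$,
$$|\Phi-F+i_F|\le\frac{w_k}{\ell_k}+\log\frac{\ell_k}{s-s_k}+C .$$
The integral of the right side over $I_k$ is $w_k+(1+C)\ell_k$. The sum of these integrals over $k$ is bounded by a universal constant.
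\end{proof}

\section{The distance to the cone of measured laminations}

\begin{proof}[Proof of Theorem 1]
We saw in \S3 that $\Psi$ is a homeomorphism which commutes with pull-backs by $PSL_2(\R)$. It is therefore enough to prove that
$$\Big|\int\xi\,d\cL(h)-\int\xi\,d\lambda\Big|\le C,\qquad h=\Psi(\lambda),$$
for every $\lambda\in ML_{bdd}(\H)$ and every $1$-test function $\xi$.

Let $H=E^{2\mu}=E^{-2\lambda}$, normalized to fix $0$ and $\infty$, so that $h=E^\mu$. Translate the parameters of $g_{2\mu}$ and $g_{2\lambda}$ so that both are adapted to $H$. Put $g_\mu(\tau)=g_{2\mu}(2\tau)$ and $g_\lambda(\tau)=g_{2\lambda}(2\tau)$. Finally, normalize $h$ so that it fixes $0$ and $\infty$ and is adapted to $g_\mu$.

Let $D=S_4(g_\mu)\cap S_4(g_\lambda)$ be the intersection of the domains of $g_\mu$ and $g_\lambda$. By Lemma \ref{lem:times},
\begin{align*}
2S_1(g_h)&\preceq2S_2(g_\mu)=S_2(g_{2\mu})\preceq S_3(g_H)\preceq S_4(g_{2\lambda})=2S_4(g_\lambda),\\
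2S_1(g_\lambda)&=S_1(g_{2\lambda})\preceq S_2(g_H)\preceq S_3(g_{2\mu})=2S_3(g_\mu).
\end{align*}
Hence $S_1(g_h)\preceq D$ and $S_1(g_\lambda)\preceq D$. Since $\xi$ is supported in $K_1$ and $|\xi|\le1$, Lemma \ref{lem:chain}(a) gives
\begin{equation}\label{eq:reduce}
\Big|\int\xi\,d\cL(h)-\int\xi\,d\lambda\Big|\le C+\int_D|\xi(g_h(\tau))-\xi(g_\lambda(\tau))|\,d\tau .
\end{equation}
We may assume that $D=[a,b]$ is not empty.

Fix one of the indices $\pm$, and let $\epsilon=\pm1$ be the corresponding sign. For this index, let $F$, $G$ and $\varphi$ be the distribution functions of $g_\mu$, $g_\lambda$ and $g_h$ on $[a,b]$. On $[2a,2b]$, the distribution functions of $g_{2\mu}$ and $g_{2\lambda}$ are $2F$ and $2G$. Let $\Phi$ be that of $g_H$. We apply Lemma \ref{lem:fund} to $E^{2\mu}$, $E^{-2\lambda}$ and $E^\mu$, and obtain
$$\Phi\sim2F-\epsilon\,i_{2F},\qquad\Phi\sim2G+\epsilon\,i_{2G},\qquad\varphi\sim F-\epsilon\,i_F .$$
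The first two relations and (\ref{eq:stable}) give
$$i_{2G}\sim i_\Phi\sim i_{2F}\sim i_F .$$
Therefore $2G+\epsilon\,i_F\sim\Phi\sim2F-\epsilon\,i_F$, that is,
$$G\sim F-\epsilon\,i_F\sim\varphi .$$
This holds for both indices. By Lemma \ref{lem:chain}(b), the right side of (\ref{eq:reduce}) is at most $C$.
\end{proof}

\begin{remark}
Quasisymmetry is not needed for a Liouville current to be close to a lamination. Let $h$ be any orientation preserving homeomorphism of $\partial\H$, and approximate it uniformly by diffeomorphisms $h_n$. Then $\cL(h_n)\to h^*L$ in the weak* topology. By Theorem 1, the laminations $\Psi^{-1}(h_n)$ have bounded mass on each compact set. Any weak* limit of a subsequence is a measured lamination $\lambda$, possibly unbounded, with $\|h^*L-\lambda\|\le C$.
\end{remark}

\section{The rate of convergence of earthquake paths}

\begin{proof}[Proof of Theorem 2(i)]
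We first take $\nu=1$. By equivariance it is enough to estimate $\int\xi\,d(\cL(h)-\mu)$, where $\xi$ is a $1$-test function and $h=E^\mu$ is adapted to $g_\mu$. If $\mu(K_4)=0$, the integral is bounded by Lemmas \ref{lem:chain}(a) and \ref{lem:times}. Otherwise, let $[a,b]$ be the domain of $g_\mu$ and let $F^\pm$ be the distribution functions of $g_\mu$ on it. Lemmas \ref{lem:chain}, \ref{lem:times} and \ref{lem:fund} give
$$\Big|\int\xi\,d(\cL(h)-\mu)\Big|\le C+\sum_\pm\int_J|i_{F^\pm}| .$$

The function $\lfloor F^\pm\rfloor$ takes $n\le\mu(K_4)+2\le CM$ values. On a level set of measure $\ell>0$,
$$-\log8\le i_{F^\pm}\le\log n+\frac1{n\ell}.$$
Thus $\int_J|i_{F^\pm}|\le8\log n+C$, and $\|\cL(E^\mu)-\mu\|\le C\log M$.

In particular $\|\cL(E^\mu)\|\le CM$. For general $\nu$, apply (\ref{eq:interp}) with $\delta=(\log M)/M$. The estimate for $\Psi$ follows in the same way from Theorem 1, with $\delta=1/M$.
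\end{proof}

\begin{proof}[Proof of Theorem 2(ii)]
Let $\mu_0$ have the leaves $(u,v)=(s,s)$, $s\in\R$, with the measure $ds$. These leaves are orthogonal to the imaginary axis. The orthogonal projection onto the axis does not increase distances, so $\mu_0$ has Thurston's norm one.

We compute $h=E^{t\mu_0}$. Put
$$k=\sqrt{1+t^2},\qquad p=\frac t{k+1},\qquad\omega=\frac{1+p}{1-p}=k+t .$$
Then $t(1-p^2)=2p$ and $1+pt=k$. Here (\ref{eq:ode}) holds for all $\tau\in\R$, with $\tau=ts$ and $x=-y=e^s$. The functions $P=pe^s$, $q=pe^{-s}$ and $\kappa=p\tau$ solve (\ref{eq:system}). Evaluating $A_\tau$ at $\pm e^s$ gives
$$h(e^s)=\omega^{-1}e^{ks},\qquad h(-e^s)=-\omega e^{ks}.$$
By (\ref{eq:rho}), the density of $\cL(h)$ on $\R^2$ is
$$k^2\rho\big(k(u-v)-2\log\omega\big)\le k^2/4 .$$
For large $t$, the set $\Sigma=\{(u,v)\in K_{1/2}:|k(u-v)-2\log\omega|\le1\}$ therefore has $\cL(h)(\Sigma)\ge ck$.

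Given $\lambda\in ML_{bdd}(\H)$, let $\Lambda$ be the set of its leaves in $K_1$, and let
$$\xi=d\big(\,\cdot\,,\ \Lambda\cup(\R^2\setminus K_1)\big)^\nu .$$
This is a non-negative $\nu$-test function with $\int\xi\,d\lambda=0$. Hence $\|\cL(h)-\lambda\|_\nu\ge\int_\Sigma\xi\,d\cL(h)$.

If $\lambda=t\mu_0$ and $t$ is large, then $\xi=|u-v|^\nu\ge((\log t)/k)^\nu$ on $\Sigma$. This proves the first inequality.

For any $\lambda$, the function $u+v$ embeds $\Lambda$ isometrically in $[-2,2]$, because leaves do not cross. So the $\delta$-neighborhood of $\Lambda$ has area at most $C\delta$ for $\delta\le1$, and its $\cL(h)$-mass is at most $Ck^2\delta$. Take $\delta=c_1/k$ with a small universal constant $c_1$. Then at least half of the mass of $\Sigma$ lies outside this neighborhood, and $\xi\ge\delta^\nu\ge c_1k^{-\nu}$ there. This proves the second inequality.
\end{proof}

\section{The topology of Thurston's closure}

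Thurston's bordification is the closure of the image of $\cL(T(X_0))$ in the space of rays of $\cM(X_0)$. By Lemma \ref{lem:norm}, the map $[\alpha]\mapsto\alpha/\|\alpha\|$ identifies this space of rays with the metric space $\{\alpha\in\cM(X_0):\|\alpha\|=1\}$.

\begin{proof}[Proof of Theorem 3]
Let $B$ be the closed unit ball of $\cZ(X_0)$, whose norm we denote by $|\cdot|$. Let $V\mapsto\lambda(V)$ be the inverse of $\lambda\mapsto\dot E^\lambda$. It is a positively homogeneous homeomorphism by Theorem \ref{thm:MS}. Define $\theta:B\to\cM(X_0)\setminus\{0\}$ by
$$\theta(V)=(1-|V|)\,\cL\Big(\Psi\Big(\frac{\lambda(V)}{1-|V|}\Big)\Big)\quad\text{if }|V|<1,\qquad\theta(V)=\lambda(V)\quad\text{if }|V|=1 .$$
The map $\theta$ is continuous on the open ball. Theorem 1 gives $\|\theta(V)-\lambda(V)\|\le C(1-|V|)$, so $\theta$ is continuous on $B$.

Let $\Theta(V)=[\theta(V)]$. By Theorems \ref{thm:embed} and \ref{thm:MS}, $\Theta$ maps the open ball bijectively onto the image of $T(X_0)$, and the sphere bijectively onto $PML_{bdd}(X_0)$. These two sets are disjoint because Liouville currents have full support. Thus $\Theta$ is a continuous injection of $B$ into the bordification.

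We claim that if $\Theta(V_n)$ converges to a ray $[\alpha]$, then $V_n$ has a convergent subsequence. The claim implies that $\Theta$ is a closed map. It is then a homeomorphism onto its image, and its image is the whole bordification.

Normalize so that $\|\alpha\|=1$. After passing to a subsequence, one of the following cases occurs.

\vskip .1 cm
\noindent{\bf Case 1.} All $V_n$ have norm one. Then $\lambda(V_n)/\|\lambda(V_n)\|\to\alpha$, so $\alpha$ is a non-zero bounded measured lamination. By Theorem \ref{thm:MS}, $V_n\to\dot E^\alpha/|\dot E^\alpha|$.

\vskip .1 cm
\noindent{\bf Case 2.} All $V_n$ have norm less than one. Put
$$\lambda_n=\frac{\lambda(V_n)}{1-|V_n|},\qquad\alpha_n=\cL(\Psi(\lambda_n)),\qquad t_n=\|\alpha_n\| .$$
Then $V_n=\dot E^{\lambda_n}/(1+|\dot E^{\lambda_n}|)$ and $\alpha_n/t_n\to\alpha$. We may assume that $t_n\to t\in[0,\infty]$.

If $t<\infty$, then $\alpha_n\to t\alpha$. By Theorem \ref{thm:embed}, $\Psi(\lambda_n)$ converges in $T(X_0)$. Hence $\lambda_n$ and $V_n$ converge.

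If $t=\infty$, then $\lambda_n/t_n\to\alpha$ by Theorem 1. Thus $\alpha$ is a non-zero bounded measured lamination and $\dot E^{\lambda_n}/t_n\to\dot E^\alpha\ne0$. It follows that $V_n\to\dot E^\alpha/|\dot E^\alpha|$.
\end{proof}

\section{Appendix}

We prove (\ref{eq:stable}). The first step is a form of the classical Gibbs inequality for conditional entropy.

\begin{lemma}\label{lem:entropy}
Let $F$ and $G$ be bounded measurable functions on $J$. Let $1\le|t|\le2$ and $|\theta|\le1$, and put $b=\int_J|G-tF-\theta\,i_F|$. Then $\int_J|i_G-i_F|\le2b+C$.
\end{lemma}

\begin{proof}
We first show that, for every function $\phi:\Z\to\R$,
\begin{equation}\label{eq:gibbs}
\int_J\max(i_G-i_F,0)\le\frac12\int_J|G-\phi(\lfloor F\rfloor)|+C .
\end{equation}
Let $\ell_k$, $m_j$ and $\ell_{kj}$ be the measures of the sets $\{\lfloor F\rfloor=k\}$, $\{\lfloor G\rfloor=j\}$ and their intersection. If $\ell_{kj}>0$, then on the intersection
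$$i_G-i_F\le\log\frac{\ell_k}{\ell_{kj}}\le\frac12|j-\phi(k)|+\frac{\ell_k\,e^{-|j-\phi(k)|/2}}{\ell_{kj}},$$
where we used $m_j\ge\ell_{kj}$ and $\log x\le x$. The right side is non-negative, and $\sum_{k,j}\ell_ke^{-|j-\phi(k)|/2}\le C$. Integration gives (\ref{eq:gibbs}).

Let $\Delta=\int_J|i_G-i_F|$. It is finite because $\lfloor F\rfloor$ and $\lfloor G\rfloor$ take finitely many values. Define $\phi(k)=tk-\theta\log\ell_k$ and $\psi(j)=(j+\theta\log m_j)/t$, with arbitrary values where the measures vanish. Then
$$\int_J|G-\phi(\lfloor F\rfloor)|\le b+16,\qquad\int_J|F-\psi(\lfloor G\rfloor)|\le b+8+\Delta .$$
Apply (\ref{eq:gibbs}) to $(F,G,\phi)$ and to $(G,F,\psi)$, and add the two inequalities. We get $\Delta\le b+\frac12\Delta+C$, which proves the lemma.
\end{proof}

\begin{thebibliography}{BDMS}

\bibitem[Bo]{Bo} F. Bonahon, {\it The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.

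\bibitem[BS]{BS} F. Bonahon and D. \v Sari\'c, {\it A Thurston boundary for infinite-dimensional Teichm\"uller spaces}, Math. Ann. 380 (2021); arXiv:1805.05997.

\bibitem[BDMS]{BDMS} F. Bonsante, J. Danciger, S. Maloni and J.-M. Schlenker, {\it The induced metric on the boundary of the convex hull of a quasicircle in hyperbolic and anti de Sitter geometry}, arXiv:1902.04027.

\bibitem[DSW]{DSW} X. Dong, D. \v Sari\'c and Z. Wang, {\it On the derivatives of the Liouville currents}, arXiv:2404.19736.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, {\it Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987), 113--253.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\it Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Ga]{Ga} F. Gardiner, {\it Infinitesimal bending and twisting in one-dimensional dynamics}, Trans. Amer. Math. Soc. 347 (1995), 915--937.

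\bibitem[GHL]{GHL} F. Gardiner, J. Hu and N. Lakic, {\it Earthquake curves}, Contemp. Math. 311 (2002), 141--195.

\bibitem[Ke]{Ke} S. Kerckhoff, {\it The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[Me]{Me} G. Mess, {\it Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007), 3--45.

\bibitem[MS]{MS} H. Miyachi and D. \v Sari\'c, {\it Uniform weak* topology and earthquakes in the hyperbolic plane}, Proc. Lond. Math. Soc. 105 (2012), 1123--1148. See Theorems 1 and 3 of the preprint version, arXiv:1006.0941.

\bibitem[Sa1]{Sa1} D. \v Sari\'c, {\it Geodesic currents and Teichm\"uller space}, Topology 44 (2005), 99--130.

\bibitem[Sa2]{Sa2} D. \v Sari\'c, {\it Real and complex earthquakes}, Trans. Amer. Math. Soc. 358 (2006), 233--249.

\bibitem[Sa3]{Sa3} D. \v Sari\'c, {\it Thurston's boundary to infinite-dimensional Teichm\"uller spaces: geodesic currents}, arXiv:1505.01099.

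\bibitem[Th]{Th} W. Thurston, {\it Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112 (1986), 91--112.

\end{thebibliography}

\end{document}
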